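\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Synchronizable Diffeomorphisms of Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Calvez, Martens, Tresser and Worfolk found homeomorphisms of the plane
which are stably non-synchronizable in the sense of Pecora and Carroll, and
left open the existence of such maps in higher dimension. We show that their
phenomenon is typical in the plane, where it occurs on an open and dense set
of orientation preserving homeomorphisms. In contrast, for $d\geq4$ a generic
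dissipative diffeomorphism of $\R^d$ is synchronizable by a single coordinate.
Consequently, in these dimensions no diffeomorphism is stably
non-synchronizable for any of the compact-open $C^k$ topologies.
\end{abstract}

\maketitle

\section{Introduction}

Two copies of a chaotic system, started at nearby points, drift apart. Pecora
and Carroll \cite{PC} found that they can nevertheless be brought into step by
overwriting one coordinate of the second copy with that of the first. Whether
this works depends on the coordinates, and Tresser, Worfolk and Bass
\cite{TWB} began the study of the systems for which suitable coordinates exist
(see also \cite{MPTW}). We recall their definition for maps of Euclidean space
and one transmitted coordinate.

Let $d=n+1$. By {\it coordinates} on $\R^d$ we mean a homeomorphism
$(x,y):\R^d\to\R\times\R^n$. The sets $\{x=c\}$ are the {\it leaves}, and
$\{y=0\}$ is the {\it axis}. Given a continuous map $F$ and an orbit $(p_k)$,
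the {\it master}, each $Y_0\in\R^n$ determines a {\it slave} by
$$
Y_{k+1}=y\bigl(F(x(p_k),Y_k)\bigr)\,.
$$
We also regard the slave as the point $(x(p_k),Y_k)$ on the leaf of the master.
The map $F$ is {\it synchronizable} if there are coordinates in which
$|Y_k-y(p_k)|\to0$ for all masters and all slaves. A homeomorphism is
{\it $k$-stably non-synchronizable} if it is $C^k$ and no $C^k$-nearby
homeomorphism is synchronizable. The prefix is dropped when $k=0$.

Linear maps are synchronizable on an open and dense set, while some
automorphisms of the two-torus are stably non-synchronizable \cite{TWB}. The
closest predecessor of the present work is the following result.

\begin{theorem}[\cite{LMTW}]\label{thm:old}
Some real analytic homeomorphisms of $\R^2$ are stably non-synchronizable.
\end{theorem}

Its authors report that they could find no $k$-stably non-synchronizable $C^r$
map of $\R^d$ with $d\geq3$, for any $k\leq r$. We know of no later progress on
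this question.

\begin{definition}
A homeomorphism $F$ of $\R^d$ is {\it dissipative} if there is a smooth closed
ball $D$ which every forward orbit enters and which satisfies
$F(D)\subset\inter D$.
\end{definition}

We first strengthen Theorem \ref{thm:old} in the plane.

\begin{theorem}\label{thm:plane}
\ \par
i) For small $\e>0$, the formula
$$
F_\e(q)=q\left(1-\e\Bigl(\frac{1+i|q|^2}{1-i|q|^2}\Bigr)^{2}\right)
$$
defines a dissipative real analytic diffeomorphism of $\C=\R^2$ with a single
fixed point. No continuous map, invertible or not, which is close enough to
$F_\e$ on a suitable disk is synchronizable.

ii) The non-synchronizable maps contain an open and dense subset of the
orientation preserving homeomorphisms of $\R^2$, for the compact-open topology.
The same holds among the dissipative ones for the uniform topology.
\end{theorem}

Our main result is that the opposite holds from dimension four on. Recall that
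eigenvalues $\mu_1,\dots,\mu_d$ are {\it nonresonant} if no $\mu_i$ is a product
of two or more of them, repetitions being allowed.

\begin{theorem}\label{thm:main}
Let $d\geq4$ and let $F$ be a dissipative $C^\infty$ diffeomorphism of $\R^d$
whose periodic orbits are hyperbolic and whose fixed points have nonresonant
eigenvalues. Then $F$ is synchronizable. Moreover, the coordinates can be chosen
so that every slave coincides with its master after finitely many steps, unless
the master converges to one of finitely many periodic orbits.
\end{theorem}

The hypotheses on periodic orbits are generic, and nothing is assumed about the
rest of the dynamics.

\begin{corollary}\label{cor:main}
Let $d\geq4$, $1\leq r\leq\infty$ and $0\leq k\leq r$. No dissipative $C^r$
diffeomorphism of $\R^d$ is $k$-stably non-synchronizable, even for the Whitney
topology. For the compact-open topology, no $C^r$ diffeomorphism of $\R^d$ is.
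\end{corollary}

This does not settle every case of the question in \cite{LMTW}. For $d=3$ we
prove Theorem \ref{thm:main} only when $F$ has a single fixed point, the
situation of $F_\e$. We do not treat non-invertible maps in dimension $d\geq3$,
nor non-dissipative diffeomorphisms in the uniform topology. The coordinates we
construct are in general only continuous, as the definition permits.

Several ingredients are borrowed. The planar obstruction, an arc forced by a
twist to meet its own image further along, is that of \cite{LMTW}; we detect it
by a short winding number argument instead of prime ends. In higher dimension
we use the topological towers of Bonatti and Crovisier \cite{BC}.
Synchronization in finite time by a shift of coordinates is classical in control
theory (see, {\it e.g.}, \cite{Tu}), and underlies the H\'enon example in
\cite{LMTW}.

\section{Proof of Theorem \ref{thm:plane}}

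Let $0<a<b$ and $\A=\{a\leq|q|\leq b\}\subset\C$. Suppose that a continuous map
$F$ sends each of the disks $|q|\leq a$ and $|q|\leq b$ into its interior and has
no fixed point in $\A$. Then $v(q)=1-F(q)/q$ does not vanish on $\A$ and has
positive real part on $\partial\A$. So it has a continuous argument on $\A$ which
lies in $(-\pi/2,\pi/2)$ on the inner circle. We call $F$ {\it twisted} if this
argument does not lie in $(-\pi/2,\pi/2)$ on the outer circle. All these
conditions are open for uniform convergence on the disk $|q|\leq b$.

\begin{lemma}\label{lemma:twist}
A twisted map is not synchronizable.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:twist}]
Suppose that $(x,y)$ are synchronizing coordinates. The map $F$ has a fixed point
$z$ with $|z|<a$, and we may assume $x(z)=y(z)=0$. Let $\g(t)$ be the point with
coordinates $(0,t)$. Taking $z$ as master, we see that all orbits of
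$\psi(t)=y(F(\g(t)))$ converge to $0$. By the intermediate value theorem,
$\psi(t)<t$ for all $t>0$. Hence $F(\g(t))\neq\g(t')$ whenever $0<t\leq t'$.

Choose $0<t_0<t_1$ so that $\g|_{[t_0,t_1]}$ crosses $\A$ from the inner circle to
the outer one. The function
$$
(t,t')\mapsto 1-F(\g(t))/\g(t')
$$
does not vanish on the triangle $t_0\leq t\leq t'\leq t_1$, so it has a continuous
argument there. Its real part is positive on the sides $t=t_0$ and $t'=t_1$, so we
may take the argument in $(-\pi/2,\pi/2)$ on both of them. On the third side the
function is $v\circ\g$. Thus $F$ is not twisted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Write $F_\e(q)=q(1-\e u(|q|^2))$, where $u(r)=e^{4i\arctan r}$. Since $ru'(r)$ is
bounded, $DF_\e$ is uniformly close to the identity, and $F_\e$ is a
diffeomorphism. It maps circles about $0$ to circles about $0$, and it contracts
the small ones and the large ones. The argument of $v=\e u$ increases from $0$ to
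$2\pi$ with $|q|$. Hence $F_\e$ is twisted for $a$ small and $b$ large, and $i)$
follows from Lemma \ref{lemma:twist}.

Multiplying $u$ by a cutoff function gives a twisted diffeomorphism with compact
support. By the Schoenflies theorem, an orientation preserving homeomorphism can
be modified in an arbitrarily small neighborhood of a fixed point so as to be the
identity on a disk. We then insert a small copy of the twisted diffeomorphism in
that disk. Finally, dissipative homeomorphisms have fixed points, and every
orientation preserving homeomorphism agrees on a given compact set with one which
has fixed points. This proves $ii)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $F$ satisfies the hypotheses of Theorem \ref{thm:main}, so $n\geq3$.
A {\it pair} in a set is a couple $(q,F(q))$ with both points in that set. We use
freely general position and the isotopy theorems of \cite{Hi}.

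Most masters will pass through a tower of cubes on which $F$ shifts the
coordinates, and this erases the error of the slave. The difficulty lies with the
fixed points. The leaf through one of them separates the others, so in general it
cannot be made disjoint from its image away from that point. We shall string all
fixed points on a tube, and build their leaves from its boundary.

We first recall the tower theorem \cite[Th\'eor\`eme 3.1]{BC}. {\it Let $f$ be a
diffeomorphism of a compact manifold whose periodic orbits are hyperbolic, and let
$m\geq1$. There are an open set $U$ and a compact set $U_0\subset U$ such that
$U,f(U),\dots,f^{m-1}(U)$ are pairwise disjoint, and every point which is not
periodic of period less than $m$ has an iterate, positive or negative, in $U_0$.}

\begin{lemma}\label{lemma:cube}
There are a finite set of periodic orbits, called {\em short} and including all
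fixed points, a smoothly embedded cube $C$, and a compact set $C_0\subset\inter C$
such that:

i) the sets $F^k(C)$, $|k|\leq n+2$, are pairwise disjoint and miss the short
orbits;

ii) every forward orbit either converges to a short orbit or visits $C_0$
infinitely often.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:cube}]
Put $N=2n+4$ and $m=(d+1)(2N+1)$, and call short the orbits of period less than
$m$. Extend $F|_D$ to a diffeomorphism of the sphere with hyperbolic periodic
orbits, and apply the tower theorem. Let $\Lambda=\bigcap_{k\geq0}F^k(D)$. By the
usual brick covering, $U_0\cap\Lambda$ is covered by the interiors of $d+1$ finite
families of closed boxes in $U\cap\inter D$, the boxes of each family being
disjoint. Move the $i$-th family by $F^{(2N+1)i}$, $0\leq i\leq d$, and let $C_0$
be the union of the results.

The sets $F^k(C_0)$, $|k|\leq N$, form a disjoint union of cubes. Join the
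components of $C_0$ into a tree by arcs in general position. Since $d\geq3$, a thin
regular neighborhood $C$ of the result satisfies $i)$. If a forward orbit visits
$C_0$ only finitely often, its $\omega$-limit set is an invariant subset of
$\Lambda$ missing $\inter C_0$. It therefore consists of short orbits, and is a
single one of them.
\end{proof}

The next lemma shrinks $y$ away from prescribed leaves.

\begin{lemma}\label{lemma:squeeze}
Let $(x,y)$ be coordinates, and let $Z\subset\R^d$ and $S\subset\R$ be closed. Let
$\phi:Z\to[0,\infty)$ be lower semicontinuous and positive off the axis, with
$\{\phi\leq t,\ |x|\leq t\}$ compact for all $t$. Assume that $|y|<\phi$ on
$Z\cap x^{-1}(S)$, off the axis. Then there are coordinates $(x,\tilde y)$ with
$\tilde y=\sigma(x,|y|)\,y/|y|$ such that
$$
|\tilde y|\leq|y|\,,\qquad \tilde y=y\ \text{ on }x^{-1}(S)\,,\qquad
|\tilde y|<\phi\ \text{ on }Z\cap\{\phi>0\}\,.
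$$
We may take $\sigma$ independent of $x$ on finitely many given compact intervals
which miss $S$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:squeeze}]
For $r>0$ let $M(c,r)$ be the infimum of $\phi$ on $Z\cap\{x=c,\ |y|\geq r\}$. This
function is positive, lower semicontinuous and nondecreasing in $r$, and it tends
to infinity with $r$, locally uniformly in $c$. For $c\in S$ we have $M(c,r)>r$.

A partition of unity gives a continuous family $\sigma_0(c,\cdot)$ of
homeomorphisms of $[0,\infty)$, constant on the given intervals, with
$\sigma_0<\min(M,r)$ for $r>0$. Choose a continuous function $\chi(c,r)\in[0,1]$
which equals $1$ for $c\in S$ and vanishes outside the open set $\{r<M\}$. Then
$$
\sigma_1(c,r)=\sup_{0<r'\leq r}r'\chi(c,r')
$$
is continuous, nondecreasing in $r$, at most $r$, and less than $M$. It equals $r$
for $c\in S$. Take $\sigma=(1-\theta)\sigma_1+\theta\sigma_0$, where
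$\theta(c)\in[0,1]$ vanishes exactly on $S$ and equals $1$ on the given intervals.
\end{proof}

We now put the fixed points in order.

\begin{lemma}\label{lemma:charts}
The fixed points can be numbered $z_0,\dots,z_{2\ell}$ and given orientation
preserving topological charts $(w,\xi)\in\R\times\R^n$, smooth where $w\neq0$, in
which $F(w,\xi)=(\lambda_jw,A_j\xi)$ and the following holds.

i) The matrix $A_j$ preserves an orthogonal splitting $\xi=(\xi^s,\xi^u)$. It
strictly shortens nonzero $\xi^s$, and
$|A_j\xi^u|^2>\max(1,\lambda_j)|\xi^u|^2$ for $\xi^u\neq0$.

ii) For $i<\ell$ we have $\lambda_{2i}=1/2$ and $\lambda_{2i+1}=2$, and
$\det(I-A_{2i})$ and $\det(I-A_{2i+1})$ have the same sign. Finally,
$\lambda_{2\ell}<0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:charts}]
By Sternberg's theorem \cite{St}, $F$ is smoothly conjugate near a nonresonant
fixed point to its linear part, acting on $E^s\oplus E^u$. Two linear contractions
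whose determinants have the same sign are conjugate by a homeomorphism which is a
diffeomorphism off the origin, and the same is true of expansions. We make one of
the two factors diagonal, with entries $\pm1/2$ or $\pm2$, take $w$ to be one of
its coordinates, and use an adapted norm on the other factor. In this way
$\lambda<0$ can always be obtained, because one factor has dimension at least two.
The value $\lambda=1/2$ can be obtained unless $E^s$ is trivial or is a line with
negative eigenvalue. The same holds for $\lambda=2$ and $E^u$.

The index of the fixed point is the sign of $\det(I-DF)$. If $\lambda=2$ is not
available, no eigenvalue is real and greater than $1$, so the index is $+1$. If
$\lambda=1/2$ is not available, no eigenvalue lies in $(0,1)$, so the index is
$(-1)^d$ times the sign of $\det DF$. This number depends only on $F$. Hence, of
two fixed points with opposite indices, one can be given $\lambda=1/2$ and the
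other $\lambda=2$. The signs of $\det(I-A)$ then agree. By the Lefschetz formula in
$D$ the indices add up to $1$, so all fixed points but one can be matched in this
way.
\end{proof}

Given a matrix $A$ as in Lemma \ref{lemma:charts}, let $A^0$ be the diagonal matrix
with entries $1/2$, except that the second entry is $-1/2$ if $\det A<0$ and the
last entry is $2$ if $\det(I-A)<0$. Note that $A^0_{2i}=A^0_{2i+1}$, and that the
stable space of $A^0$ contains $e_1$ and $e_2$.

\begin{lemma}\label{lemma:path}
There are smooth families, indexed by $\mu\in[0,1]$, of invertible matrices
$A_\mu$, of vectors $a_\mu$ with $|a_\mu|<1$, and of functions $V_\mu$ on $S^{n-1}$
with the following property. If $G_\mu(\xi)=A_\mu(\xi+a_\mu)-a_\mu$, then
$$
V_\mu(G_\mu(\xi))<V_\mu(\xi)\quad\text{whenever}\quad|\xi|=|G_\mu(\xi)|=1\,.
$$
Near $\mu=0$ the data are $(A,0,|\xi^s|^2)$, and near $\mu=1$ they are
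$(A^0,0,|\xi^s|^2)$, each with its own splitting.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:path}]
Join $A$ through hyperbolic matrices to a diagonal matrix with entries $\pm2$ and
$\pm1/2$. Two equal entries can be rotated into their negatives, and an entry $-2$
can be slid to $-1/2$. These moves and a conjugation lead to $A^0$. Along the
resulting path $A_\mu$ is hyperbolic, except at finitely many times when its only
eigenvalue of modulus one is a simple eigenvalue $-1$. Choose $a_\mu$ not
orthogonal to the corresponding eigenvector at those times.

A full orbit of $G_\mu$ in $S^{n-1}$ would give a bounded full orbit of $A_\mu$ on
the unit sphere centered at $a_\mu$. Such an orbit has the form $\{v,-v\}$, with
$v=0$ or $v$ one of these eigenvectors. But $|v-a_\mu|=|v+a_\mu|=1$ forces
$v\perp a_\mu$, so $v=0$ and $|a_\mu|=1$, which is false. By compactness there is a
smooth function $\chi$, equal to $1$ on $S^{n-1}$, such that the number of
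consecutive times an orbit of any $G_\mu$ spends in its support is bounded. Then
$$
V_\mu=\sum_{k\geq1}\ \prod_{i=1}^k\chi\circ G_\mu^i
$$
is a finite sum, and $V_\mu(\xi)=1+V_\mu(G_\mu(\xi))$ when $G_\mu(\xi)\in S^{n-1}$.
For $A$ and $A^0$ the function $|\xi^s|^2$ also satisfies the required inequality,
and we interpolate linearly at both ends of the path.
\end{proof}

Mark one point on each short orbit of period at least two. The following lemma is
the heart of the proof.

\begin{lemma}\label{lemma:tube}
There are numbers $3<c_0<\dots<c_{2\ell}<c^*$ and $\delta>0$, a closed embedding in
$\R^d$ of the tube
$$
T=\{(w,\xi):w\leq c^*,\ |\xi|\leq1+\delta\}\,,
$$
smooth on $Q=T\cap\{w\leq2\}$, and a continuous function $\rho>0$ on $T$ with the
following properties.

i) We have $C=[-1/n,1/n]^d\subset Q$. The marked points lie on
$\{w<-1,\ \xi=0\}$. The tube contains no other short periodic points of period at
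least two, and misses $F^k(C)$ for $1\leq k\leq n+1$. No pair in $T$ has a point in
$Q$.

ii) Near the disk $\{w=c_j\}$, $(w-c_j,\xi)$ is the chart of Lemma
\ref{lemma:charts} at $z_j$ with $\xi$ rescaled, and $\rho=g(w)+|\xi^s|^2$ for a
function $g$.

iii) The function $\rho$ is strictly decreasing in $w$ and tends to $+\infty$ as
$w\to-\infty$. For every pair in $\partial=\{w\leq c_{2\ell},\ |\xi|=1\}$ we have
$\rho(F(q))<\rho(q)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:tube}]
Call the intervals $[c_{2i},c_{2i+1}]$ {\it backward}, and the other intervals into
which the $c_j$ cut $(-\infty,c_{2\ell}]$ {\it forward}. Over forward intervals $F$
will move points towards larger $w$, and $iii)$ will be easy. Over backward
intervals it moves them the other way.

\medskip\noindent{\it Step 1: coordinates along the backward half-axes.}
Fix $i<\ell$, and consider the half-axis $w<0$ of $z_{2i+1}$ and the half-axis
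$w>0$ of $z_{2i}$. On each, replace $w$ by a decreasing function $t$ of $w$ such
that $F(t,\xi)=(t+1,A\xi)$. Let $A(t)$ be a smooth family of invertible matrices
equal to $A$ near the fixed point. The recursion $\Phi(t+1)A=A(t)\Phi(t)$, with
$\Phi=I$ near the fixed point, defines a change of variables
$\xi\mapsto\Phi(t)\xi$ which turns $F$ into $(t+1,A(t)\xi)$.

Moving away from the fixed point, let $A(t)$ run at constant speed through the path
of Lemma \ref{lemma:path} during an interval of length $L$, called a
{\it transition}, and then stay equal to $A^0$. The large number $L$ is specified
in Step 4 and depends only on the paths. We place the transition so near the fixed
point that a long stretch with $A(t)=A^0$ lies in the chart. On this stretch put
$\eta=(2^t\xi^s,2^{-t}\xi^u)$. Then $F$ becomes
$$
\Sigma(t,\eta)=(t+1,R\eta)\,,
$$
where $R$ is the identity or the reflection of the second coordinate. After
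translations we have two charts with the same orientation in which $F=\Sigma$. The
first is defined near $[-5,6]\times\{0\}$ and comes from $z_{2i+1}$. The second is
defined near $[-5,6]\times\{e_1\}$ and comes from $z_{2i}$.

\medskip\noindent{\it Step 2: the core of the tube.}
Let $\Pi$ be the rectangle $[0,1]\times[0,e_1]$. The two charts embed a
neighborhood of two of its sides. Extend this embedding $h$ along the side $t=0$,
sending it to a generic arc $\g$, and then along the side $t=1$ by the formula
$F\circ h\circ\Sigma^{-1}$.

The derivative of $h$ along $\partial\Pi$ is a loop in $GL_d(\R)$, and we may assume
it is null homotopic. Otherwise we alter the first chart by rotating $\eta^s$
through a full turn as $t$ runs through $[0,1]$, extended to $[-5,6]$ so as to
commute with $\Sigma$. This changes neither $|\eta^s|$ nor $|\eta^u|$. Circles are
unknotted and unlinked in $\R^d$, so the germs $h$ for the various $i$ extend to
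disjoint embeddings of neighborhoods of $\Pi$. We call the images of $\Pi$ the
{\it plates}.

Let $K$ be the union of the following sets:
\begin{itemize}
\item for each $i<\ell$, the plate, the half-axis from $z_{2i+1}$ to the corner
$(1,0)$, and the half-axis from the corner $(0,e_1)$ to $z_{2i}$;
\item for each $i<\ell$, an arc from $z_{2i+1}$ to $z_{2i+2}$ which starts along the
half-axis $w>0$ and ends along the half-axis $w<0$;
\item the cube $C$, and a proper ray which comes from infinity, passes through the
marked points, crosses $C$ along its first axis, and ends at $z_0$ along the
half-axis $w<0$.
\end{itemize}
The {\it expected} pairs in $K$ are those lying on a half-axis and those with
$q\in\g$. Near each of them $F$ is given by the formulas above. By general position
we may assume that these pieces meet only as indicated, and that $K$ misses $F^k(C)$
for $0<|k|\leq n+2$ and all unmarked short periodic points other than the $z_j$. If
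$d\geq5$, we may also assume that all pairs in $K$ are expected.

If $d=4$ there remain finitely many unexpected pairs, with both points interior to
plates. Join their second points to the edges $\g$ by disjoint arcs in the plates,
and let $\beta$ be the union of these arcs. By general position $F(\beta)$ meets $K$
only at its initial points, and $F^2(\beta)$ misses $K$. Let $\theta$ be a
diffeomorphism, supported in a thin neighborhood of $\beta$, which pushes the edges
$\g$ along $\beta$ so that $\theta(K)\subset K\setminus\beta$. Put
$\theta_k=F^k\theta F^{-k}$ and $\Theta=\theta_0\theta_1$. Since
$\theta_0,\theta_1,\theta_2$ have disjoint supports,
$$
\Theta^{-1}F\Theta=\theta_0^{-1}\theta_2F\,.
$$
This map agrees with $F$ near the first points of the expected pairs. It has no
other pairs in $K$, because $\theta(K)$ misses $\beta$ and the support of $\theta_2$
misses $K$. We replace $h$ by $\Theta h$. Now all pairs in $K$ are expected, and $K$
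still misses $F^k(C)$ for $0<|k|\leq n+1$.

\medskip\noindent{\it Step 3: thickening.}
Over forward intervals, let $T$ be a tubular neighborhood of the corresponding arc
or ray, containing $C$ as in $i)$. We let it continue slightly beyond $z_{2\ell}$ in
the chart at that point. Over backward intervals we use $t$ as a parameter, with $w$
a decreasing function of $t$. Along all half-axes the tube point $\xi$ is the chart
point $\e\xi$, except on transitions, where it is $\e(\xi+a_\mu)$.

Over a plate, choose nondecreasing functions $\alpha_-(t)\leq\alpha_+(t)$ from $0$
to $1$, where $\alpha_+$ rises during $[-\delta,0]$ and $\alpha_-$ rises during
$[1,1+\delta]$. The tube point $(t,\xi)$ is $h(t,\eta)$, where
$$
\eta_1=\frac{\alpha_++\alpha_-}2+
\Bigl(\frac{\alpha_+-\alpha_-}2+\e2^t\Bigr)\xi_1\,,
$$
the other stable coordinates are $\eta_j=\e2^t\xi_j$, and $\eta^u=\e2^{-t}\xi^u$.
This agrees with the previous prescription for $t\leq-\delta$ and $t\geq1+\delta$.
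For $\e$ and $\delta$ small, $T$ is embedded and so close to $K$ that each pair in
$T$ is near an expected pair and is given by the local formulas. In particular $i)$
holds.

Consider a pair in $\partial$ lying between the two transitions of a backward
interval. Since $|\xi^u|$ is doubled, $|\xi^s|$ decreases strictly unless $\xi^u=0$.
So let us look at pairs in the cylinder $\{\xi^u=0,\ |\xi^s|=1\}$. They lie in
$-2\leq t\leq3$, since elsewhere the stable sections of the tube are concentric
balls which grow with $t$.

Moreover, neither point of such a pair has $\xi=e_1$. Indeed, the section at time
$t$ meets the $\eta_1$-axis in $[\alpha_-(t)-\e2^t,\ \alpha_+(t)+\e2^t]$, and
$\alpha_-(t+1)\leq\alpha_+(t)$. So the right endpoint at time $t$ is interior to the
section at time $t+1$, and the right endpoint at time $t+1$ is exterior to the
section at time $t$.

All these pairs therefore lie in a box $[-2,3]\times\Delta$, where $\Delta$ is a
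disk in the stable unit sphere minus $e_1$. The box lies in an open cell of the
cylinder, of dimension at least two. Hence there is a compactly supported isotopy of
that cell which gives the box a half turn, replacing $t$ by $1-t$ on it. We extend
the half turn to a homeomorphism of $T$ preserving $|\xi^s|$ and $\xi^u$, by undoing
the isotopy as $|\xi^s|$ decreases from $1$ to $1/2$. We use this homeomorphism to
change the coordinates on $T$. The result is the following property.

\medskip
$(*)$ {\it For a pair in $\partial$ between the two transitions of a backward
interval, $|\xi^s|$ does not increase, and if it is unchanged then $w$ increases.}

\medskip\noindent{\it Step 4: the function $\rho$.}
On transitions put $V=V_\mu(\xi)$. On the rest of the backward intervals, and near
each $c_j$, put $V=|\xi^s|^2$ for the relevant splitting. On forward intervals
interpolate linearly, with $V$ independent of $w$ on the unbounded one. Extend $V$
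from $|\xi|=1$ to be homogeneous of degree two in $\xi$. We take $\rho=V+g(w)$ with
$g$ strictly decreasing. Each pair in $\partial$ lies over a single interval,
forward or backward, so we can choose $g$ separately on each.

On a transition, $F$ acts on $\xi$ by a map within $O(1/L)$ of $G_\mu$. By Lemma
\ref{lemma:path} and compactness there are constants $b_1,b_2>0$, independent of
large $L$, with the following properties. The function $V$ drops by at least $b_1$
along every pair in $\partial$ which meets the transition, and
$|\partial_tV|\leq b_2/L$ on $\partial$. We choose $L>3b_2/b_1$ and set
$dg/dt=2b_2/L$ on transitions. Then $\rho$ is monotone in $w$ there and drops along
these pairs.

On the rest of a backward interval, $V$ is independent of $w$ and we let $g$ vary
very little. Between a fixed point and its transition, $V$ drops by a definite
amount along pairs in $\partial$, so $\rho$ drops too. Between the transitions, by
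$(*)$, $\rho$ drops along all pairs near those for which $V$ is unchanged. Along the
remaining pairs, by compactness, $V$ drops by a definite amount.

On a forward interval, pairs in $\partial$ near the ends lie in a linear chart. For
them $V$ drops and $w$ does not decrease. Along all other pairs $w$ increases by a
definite amount. So it suffices to make $g$ steep enough. Adding a constant makes
$\rho$ positive.
\end{proof}

We next fold the tube into leaves.

\begin{lemma}\label{lemma:leaves}
There are $c'\in(c_{2\ell},c^*)$, a thinner tube
$E=\{w\leq c',\ |\xi|\leq r'\}\subset\inter T$ with $r'>1$, and a homeomorphism
$(x,y):E\to(-\infty,c']\times\R^n$ such that:

i) $\{x\leq2\}\subset Q$, and $(x,y)=(w,\xi)$ on $\{w\leq2,\ |\xi|\leq1\}$;

ii) $z_j$ has coordinates $(c_j,0)$, and $|y(F(q))|<|y(q)|$ for every pair in
$X=\bigcup_j\{x=c_j\}$ such that $q$ is not a fixed point.
\end{lemma}

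\begin{proof}[Proof of Lemma \ref{lemma:leaves}]
Let $r(c)$ increase from $1$ to $r'$ as $c$ goes from $-\infty$ to $c'$. The leaf
$\{x=c\}$ is the union of a {\it cap} and a {\it sleeve},
$$
\{w=f_c(\xi),\ |\xi|\leq r(c)\}\ \cup\ \{w\leq f_c(\xi),\ |\xi|=r(c)\}\,.
$$
Here $f_c=c$ except near the $c_j$, where $f_c(\xi)=c-\kappa\chi(c)|\xi^u|^2$ for a
bump function $\chi$ with $\chi(c_j)=1$. For small $\kappa>0$ these leaves foliate
$E$. Let $H_j=\{x=c_j\}$, and put $\rho_j=\rho-j\omega$ on $H_j$. We choose
$\omega>0$ small, and then $\kappa$ and $r'-1$ much smaller. We claim that
$$
\rho_j(F(q))<\rho_i(q)\quad\text{if}\quad q\in H_i\,,\ F(q)\in H_j\,,\ q\neq z_i\,.
$$

If both points are on sleeves, the claim follows from Lemma \ref{lemma:tube} $iii)$
and the compactness of the set of pairs in $T$. Otherwise one of them is on the cap
of some $H_l$. Both are then within $O(\kappa)$ of the disk $\{w=c_l\}$, where $F$
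is linear. Write $q=(w,\xi)$. There is a constant $b>0$ such that $|\xi|\geq1$ and
$|A_l\xi|\leq r'$ imply $|\xi^s|\geq b$. If $|\xi^s|\geq b$, then $|\xi^s|^2$ drops
by a definite amount, which outweighs the changes in $g$ and in $j\omega$.

If $|\xi^s|<b$, then $q$ is not on a sleeve, so it is on the cap of $H_l$. When
$\xi^u=0$, the point $F(q)$ is on the same cap with smaller $|\xi^s|$, and the claim
holds. When $\xi^u\neq0$, the $w$ coordinate of $F(q)$ is
$$
c_l-\lambda_l\kappa|\xi^u|^2>c_l-\kappa|A_l\xi^u|^2\,,
$$
so $F(q)\notin H_l$ and $j>l$. The term $j\omega$ then outweighs the change in $g$,
while $|\xi^s|$ does not increase. This proves the claim.

Each leaf is a union of rays on which $\xi/|\xi|$ is constant, issuing from the
center of its cap. Along each ray of $H_j$, the function $\rho_j$ increases strictly
to infinity. Compose $\rho_j$ with an increasing function which lowers its minimum
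to $0$ and changes only values near that minimum. The claim survives, because a pair
in $X$ starting near $z_j$ stays in the cap of $H_j$. Now set $y/|y|=\xi/|\xi|$. Let
$|y|$ be the modified $\rho_j$ on $H_j$, let it be arc length along the rays for
$c\leq2$, and interpolate for the other values of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first extend the coordinates of Lemma \ref{lemma:leaves} to $\R^d$. On the open
cube $\Omega=(-1/n,1/n)^n$ put
$$
u(\xi)=b\sum_i\frac{\xi_i^2}{n^{-2}-\xi_i^2}\,,
$$
and let $P'=\{\xi\in\Omega,\ w+u(\xi)\leq1\}\subset Q$. For small $b>0$ the interior
of $P'$ contains $C_0$ and the marked points. Put $P=F^{-1}(P')$. By Lemma
\ref{lemma:tube} $i)$, the sets $E$, $P$ and $F^k(C)$, $1\leq k\leq n$, are pairwise
disjoint.

The set $P$ is a regular neighborhood of a smooth proper ray. So is the image of $E$
under a homeomorphism supported in $T$ which pushes $E$ into $Q$. In $\R^d$,
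$d\geq4$, finitely many disjoint proper rays are simultaneously unknotted, and their
regular neighborhoods are unique up to ambient isotopy \cite{CKS}. So there are
coordinates in which $E$ and $P$ are half-spaces $\{x\leq c'\}$ and $\{x\geq c''\}$.
By the disk theorem we may also arrange that the cubes $F^k(C)$ are product boxes
over disjoint intervals $J_k\subset(c',c'')$, with any parametrizations of the
correct orientation. We choose these so that each map $F:F^{k-1}(C)\to F^k(C)$ reads
$$
(x,y_1,\dots,y_n)\mapsto(\pm y_n,x,y_1,\dots,y_{n-1})\,, \eqno(1)
$$
up to homeomorphisms of the $x$ factor and of the $y$ factor of each box.

Composing $y$ with a homeomorphism of $\R^n$, we can match these coordinates along
$\partial E$ with those of Lemma \ref{lemma:leaves}, which we use on $E$. In the same
way we replace the coordinates on $P$ by ones whose leaves are the level sets of
$(w+u)\circ F$.

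We now modify $y$ by Lemma \ref{lemma:squeeze}, always keeping $\sigma$ independent
of $x$ on the intervals $J_k$, so that (1) is preserved. First take $Z=F(X)$,
$\phi=|y|\circ F^{-1}$ and $S=(-\infty,2]\cup\{c_0,\dots,c_{2\ell}\}$. This gives
$$
|y(F(q))|<|y(q)|\quad\text{for all }q\in X\text{ off the axis}. \eqno(2)
$$
Next take $Z=F(Q\cap\{3\leq x\leq c'\})$, which misses $E$, with
$\phi=\frac12|y|\circ F^{-1}$ and $S=(-\infty,c']$. This preserves (2). Since
$E\setminus Q$ is bounded, there is now a constant $B$ such that
$$
|y(F(q))|\leq\max\bigl(B,|y(q)|/2\bigr)\quad\text{if}\quad3\leq x(q)\leq c'\,.
\eqno(3)
$$

Then treat the marked points $p=(c,0)$ in order of decreasing $c$. Let $\nu$ be the
period of $p$, and let $H\subset P$ be the leaf through $F^{-1}(p)$. Its image is the
graph $w=c-u(\xi)$, which meets $\{x\geq c\}$ only at $p$. Let $q(Y)\in H$ be the
position after $\nu-1$ steps of the slave of $p$ with initial value $Y$. The return
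map of the slave is $\Psi(Y)=y(F(q(Y)))$. Choose $r_0>0$ so small that, for
$|Y|\leq r_0$, these $\nu-1$ steps involve no point of $Q$ other than the initial
one. Apply Lemma \ref{lemma:squeeze} with $Z=F(H)$, $S=[c,\infty)$ and
$$
\phi(F(q))=\min\bigl(\{r_0\}\cup\{|Y|:|Y|\leq r_0,\ q(Y)=q\}\bigr)\,.
$$
This does not alter $q(Y)$ for $|Y|\leq r_0$, and it gives
$$
|\Psi|<r_0\ \text{ everywhere},\qquad|\Psi(Y)|<|Y|\ \text{ for }0<|Y|\leq r_0\,.
\eqno(4)
$$
These last modifications only decrease $|y|$, and only where $x<-1$. They therefore
preserve (1), (2), (3), the inequalities (4) already obtained, and the inclusion
$y(F(P))\subset\Omega$.

It remains to check that the final coordinates are synchronizing. Let $(p_k)$ be a
master and $(Y_k)$ a slave. Suppose first that $p_k\in C_0$ for some $k\geq1$. Then
$p_{k-1}\in P$, so the whole leaf of $p_{k-1}$ lies in $P$, and $Y_k\in\Omega$. Thus
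master and slave both lie in $C$ at time $k$. By (1), $j$ steps later they both lie
in $F^j(C)$ and share their first $j$ box coordinates $y_1,\dots,y_j$. After $n$
steps they coincide, and they coincide forever after.

Otherwise, by Lemma \ref{lemma:cube}, the master converges to a short orbit. Let $p$
be the fixed or marked point of that orbit, and consider the times at which $p_k$ is
near $p$. At these times $Y_k$ is bounded, by (3) for a fixed point and by
$y(F(P))\subset\Omega$ for a marked point. Its limit points form a compact set which
the return map of the slaves of $p$ sends onto itself. Applying (2) or (4) to a
preimage of a point of maximal norm, we see that this set is $\{0\}$. So
$Y_k-y(p_k)\to0$ along these times, and hence along all times by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Dissipativity is open in the Whitney topology, and $C^\infty$ diffeomorphisms are
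dense among $C^r$ ones. By the Kupka--Smale theorem and the genericity of
nonresonance, the hypotheses of Theorem \ref{thm:main} hold on a residual set of
dissipative $C^\infty$ diffeomorphisms. This proves the first assertion.

By the disk theorem, any diffeomorphism agrees on a given compact set with one which
is a linear isometry near infinity. Composing with a radial contraction supported far
away makes it dissipative. The second assertion follows from the first.
\end{proof}

\begin{remark}
The hypothesis $d\geq4$ was used only over the backward intervals and to unknot the
rays. Suppose that $d=3$ and that $F$ has a single fixed point. Then there are no
backward intervals. A product structure on the shell $F^{-1}(D)\setminus\inter D$
extends by iteration to a radial foliation of $\R^3\setminus D$ whose rays are
permuted by $F$, and we may choose it so that some ray is moved. If the ray in $K$
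follows that one near infinity, then it and its preimage are simultaneously
unknotted. So Theorem \ref{thm:main} holds in this case too. With several fixed
points in $\R^3$, the plates meet their images along curves, and we do not know how
to remove these intersections.
\end{remark}

\end{document}
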